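\documentclass{amsart}

\usepackage{enumerate,url,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dtext}{\textnormal d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Local injectivity of planar mappings]{A Sharp Integral Condition for Local Injectivity of Planar Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


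\begin{abstract}
A nonconstant planar $W^{1,2}$ mapping is a local homeomorphism if its distortion, computed with the distance from $f_z$ to the negative axis, is locally integrable. Weak integrability does not suffice, even for holomorphic functions.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic function whose derivative omits the ray $\R_-=(-\infty,0]$ has no critical points. The function $z^2$ shows that omitting the ray almost everywhere is not enough. Since the derivatives of a Sobolev mapping exist only almost everywhere, any criterion of this kind must keep them away from the ray in a quantitative sense. Iwaniec, Kovalev and Onninen \cite[Theorem 1.1]{IKO} proved that a nonconstant quasiregular mapping with $\re f_z\ge0$ a.e.\ is a local homeomorphism. We show that the derivatives may come arbitrarily close to the ray, and we find the critical degree of integrability.

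\begin{theorem}\label{T1}
Let $\Omega\subset\C$ be a domain and let $f\in W^{1,2}_{\loc}(\Omega,\C)$ be nonconstant. Suppose that
\begin{equation}\label{main}
\abs{f_z}+\abs{f_{\bar z}}\le Q(z)\,\big(\dist(f_z,\R_-)-\abs{f_{\bar z}}\big)\qquad\text{a.e. in }\Omega,
\end{equation}
where $1\le Q\in L^1_{\loc}(\Omega)$. Then $f$ is a local homeomorphism, and so is $f(z)+\lambda z$ for every $\lambda>0$.
\end{theorem}

When $\re f_z\ge0$, inequality \eqref{main} is the usual distortion inequality, so the theorem of \cite{IKO} is a special case with bounded $Q$. The space $L^1$ cannot be replaced by weak $L^1$, nor therefore by $L^p$ with $p<1$. Example~\ref{square} shows this for holomorphic functions, and Example~\ref{ball} for Lipschitz mappings with $\re f_z>0$.

The closest earlier results are stated in terms of the classes
\[
\mathcal M(\delta)=\{X\colon \langle X\xi,\xi\rangle\ge\delta\,\abs{X\xi}\,\abs{\xi}\ \text{ for all }\xi\}.
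\]
Kovalev and Onninen \cite[Theorem 4]{KO} proved that a nonconstant planar $W^{1,2}_{\loc}$ mapping with locally integrable distortion is a local homeomorphism if $Df\in\mathcal M(\delta)$ a.e.\ for a \emph{constant} $\delta>-1$. Kovalev, Onninen and Rajala \cite{KOR} obtained the same conclusion in $\R^n$ under integrable inner distortion. In the plane, Theorem~\ref{T1} lets $\delta$ approach $-1$. Below $\norm{\cdot}$ is the operator norm and $J_f=\det Df$.

\begin{corollary}\label{C1}
Let $f\in W^{1,2}_{\loc}(\Omega,\C)$ be nonconstant. Suppose that $\norm{Df}^2\le K(z)J_f$ and $Df(z)\in\mathcal M(\delta(z))$ a.e., where $K\ge1$ and $-1<\delta\le0$. If
\[
K\,(1+\delta)^{-1/2}\in L^1_{\loc}(\Omega),
\]
then $f$ is a local homeomorphism. The exponent $1/2$ cannot be decreased, even when $K\equiv1$.
\end{corollary}

Condition \eqref{main} says that $Df$ keeps away from the matrices with a negative eigenvalue. The identity matrix, which is implicit in this description, has no special role.

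\begin{corollary}\label{C2}
Let $f\in W^{1,2}_{\loc}(\Omega,\C)$ be nonconstant. If there is a constant matrix $A$ with $\det A>0$ such that
\[
\sup_{\lambda>0}\ \norm{Df}\,\norm{(Df+\lambda A)^{-1}}\in L^1_{\loc}(\Omega),
\]
then $f$ is a local homeomorphism.
\end{corollary}

Example~\ref{spiral} satisfies \eqref{main}, yet no linear change of variables brings it within the scope of \cite{KO,KOR}.

As in \cite{IKO,KO}, we work with the mappings $f^\lambda(z)=f(z)+\lambda z$. The proof in \cite{KO}, which uses an idea of Kirchheim and Sz\'ekelyhidi \cite{KS}, bounds $(Df^\lambda)^{-1}$ and deduces that a branch point stays in place as $\lambda$ grows. No such bound follows from \eqref{main}. We therefore let the branch point move, and study the curve it traces. Along a chord of this curve, $f$ almost reverses the direction of the chord, and this forces $Q$ to be large. The curve need not be rectifiable or simple, so the estimate on chords rests on a topological count. The count uses a continuous argument of the difference quotient, a device that goes back to Hopf \cite{Ho}.

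The method is two-dimensional, and we do not know whether Corollary~\ref{C1} has an analogue with the same exponent in $\R^n$. Nor do we know whether it suffices to have $K$ and $(1+\delta)^{-1/2}$ integrable separately.

\section{The curve of branch points}\label{curve}

Let $f$ be as in Theorem~\ref{T1}. Translating the variable, or conjugating $f$ by a rotation, does not affect the hypotheses, and we do so freely. At almost every point, \eqref{main} gives
\begin{equation}\label{lower}
\norm{Df}\le Q\,\big(\abs{f_z+\lambda}-\abs{f_{\bar z}}\big)\qquad\text{for all }\lambda\ge0 .
\end{equation}
Hence $\norm{Df^\lambda}^2\le(1+Q)J_{f^\lambda}$, and $J_{f^\lambda}>0$ for all $\lambda>0$. In particular, no $f^\lambda$ is constant.

By the theorem of Iwaniec and \v Sver\'ak \cite{IS}, a nonconstant mapping in $W^{1,2}_{\loc}$ with locally integrable distortion is locally of the form $\varphi\circ\chi$, where $\chi$ is a sense-preserving homeomorphism and $\varphi$ is a nonconstant holomorphic function. We call mappings of this form \emph{interior}. They obey the maximum principle, the argument principle and the Riemann--Hurwitz formula. A branch point of local index $m$ will be counted $m-1$ times.

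Thus every $f^\lambda$ is interior. Set
\[
\B=\{(p,\lambda)\in\Omega\times[0,\infty)\colon p\text{ is a branch point of }f^\lambda\}.
\]
We must prove that $\B$ is empty. \emph{From now until the end of Section~\ref{PT1} we assume that it is not.}

An open planar Sobolev mapping is differentiable a.e.\ \cite{GL}, and its index is $1$ wherever it is differentiable with positive Jacobian. So the points $p$ such that $(p,\lambda)\in\B$ for some $\lambda>0$ form a set of zero area.

Let $G$ be an interior mapping with $G(p)=0$ and with index $m$ at $p$. For small $s>0$, the component $U_s$ of $\{\abs G<s\}$ containing $p$ is a Jordan domain, and $U_s$ shrinks to $p$ as $s\to0$.

\begin{lemma}\label{stable}
Let $s$ be small and let $\widetilde G$ be an interior mapping with $\abs{\widetilde G-G}<s$ on $\overline{U_{3s}}$. Then there is a simply connected domain $V$, $U_s\subset V\subset U_{3s}$, which $\widetilde G$ maps properly onto $B(0,2s)$ with degree $m$. It contains exactly $m-1$ branch points of $\widetilde G$.
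\end{lemma}

\begin{proof}
Let $V$ be the component of $U_{3s}\cap\{\abs{\widetilde G}<2s\}$ that contains $U_s$. It is compactly contained in $U_{3s}$, and it is simply connected by the maximum principle. By the argument principle $\widetilde G$ has $m$ zeros in $U_{3s}$, and they all lie in $U_s$. So the degree is $m$, and the Riemann--Hurwitz formula applies.
\end{proof}

We record two consequences.
\begin{enumerate}[(A)]
\item\label{A} The set $\B$ is closed, and $(p,\lambda)\notin\B$ for given $p$ and all large $\lambda$. If $F\subset[0,\infty)$ is closed and $\{p\}\times F$ misses $\B$, then all $f^\lambda$, $\lambda\in F$, are injective in one neighborhood of $p$.
\item\label{Bb} If $f^\lambda$ has index $m\ge2$ at $p$, then for $\lambda'$ close to $\lambda$ the mapping $f^{\lambda'}$ has exactly $m-1$ branch points near $p$. As $\lambda'\to\lambda$, each such point $p'$ tends to $p$ and satisfies
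\begin{equation}\label{envelope}
f^\lambda(p')-f^\lambda(p)=o(\abs{\lambda'-\lambda}).
\end{equation}
\end{enumerate}
Statement (\ref{A}) follows from the case $m=1$ by compactness, since $f^\lambda/\lambda\to\id$ as $\lambda\to\infty$. For (\ref{Bb}), take $G=f^\lambda-f^\lambda(p)$ and $\widetilde G=G+(\lambda'-\lambda)(z-p)$. Apply the lemma first with a fixed $s$, and then with $s=\eta\abs{\lambda'-\lambda}$, where $\eta>0$ is arbitrary. The second choice is allowed as soon as $\diam U_{3s}<\eta$. Both domains contain $m-1$ branch points, so $\abs{G(p')}<3\eta\abs{\lambda'-\lambda}$.

\begin{lemma}\label{move}
There exist a compact interval $\Lambda\subset(0,\infty)$, an integer $m\ge2$ and a nonconstant continuous curve $\gamma\colon\Lambda\to\Omega$ such that $f^\lambda$ has index $m$ at $\gamma(\lambda)$ for all $\lambda\in\Lambda$. For $\alpha,\beta\in\Lambda$ we have
\begin{equation}\label{along}
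f^\beta(\gamma(\beta))-f^\beta(\gamma(\alpha))=\int_\alpha^\beta\big(\gamma(\lambda)-\gamma(\alpha)\big)\,\dtext\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Call $(p,\lambda)\in\B$ stationary if the index of $f^{\lambda'}$ at $p$ is the same for all $\lambda'\ge0$ near $\lambda$. Nonstationary points exist: fix a branch point $p$ and take the largest $\lambda$ with $(p,\lambda)\in\B$. Choose a nonstationary point $(p,\lambda)$ whose index $m$ is least.

For $\lambda'$ in a small interval about $\lambda$, consider the $m-1$ branch points of $f^{\lambda'}$ near $p$. Let $T$ be the relatively open set of those $\lambda'$ for which they do not all coincide. For $\lambda'\in T$ their indices are less than $m$, so they are stationary. Hence they do not move while $\lambda'$ stays in a component of $T$. Since $\lambda\notin T$, each component has an endpoint outside $T$, and by (\ref{Bb}) the branch points must merge there. Therefore $T$ is empty. We obtain a single branch point $\gamma(\lambda')$ of index $m$, which moves continuously and is not constant. Restrict it to a suitable interval $\Lambda$.

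Put $w(\lambda)=f^\lambda(\gamma(\lambda))$. By \eqref{envelope},
\[
w(\lambda')-w(\lambda)=(\lambda'-\lambda)\gamma(\lambda')+o(\abs{\lambda'-\lambda}).
\]
Thus $w'=\gamma$, which is \eqref{along}.
\end{proof}

Next we choose a generic point on the curve. Let $\rho=Q+\norm{Df}\in L^1_{\loc}(\Omega)$.

\begin{lemma}\label{generic}
There is an interior point $\lambda_0$ of $\Lambda$ such that $p_0=\gamma(\lambda_0)$ is not a branch point of $f^\lambda$ for any $\lambda\in[0,\infty)\setminus\{\lambda_0\}$, and, as $r\to0$,
\begin{equation}\label{density}
\mu(r):=\abs{\{\lambda\in\Lambda\colon\abs{\gamma(\lambda)-p_0}\le r\}}=O(r),\qquad \iint_{B(p_0,r)}\rho=o(r).
\end{equation}
\end{lemma}

\begin{proof}
After a rotation, $\im\gamma$ exceeds its initial value somewhere. For $t$ strictly between the initial value and the maximum, let $a(t)$ be the first parameter at which $\im\gamma=t$, and let $p(t)=\gamma(a(t))$. The standard density theorems (\cite[Theorem 6.9]{Ma}, \cite[\S2.4.3]{EG}) show that \eqref{density} holds for all $p_0$ outside a set of zero length. So it holds at $p(t)$ for a.e.\ $t$.

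The function $a$ is increasing, hence differentiable a.e. Let $E$ be the set of its points of differentiability $t$ for which $(p(t),\sigma(t))\in\B$ with some $\sigma(t)\ne a(t)$. It remains to show that $E$ is a null set. Suppose that $t'\to t$ in $E$ and $\sigma(t')\to\sigma(t)$. Write \eqref{envelope} for $\lambda=a(t)$ and for $\lambda=\sigma(t)$, and subtract:
\[
\abs{\sigma(t)-a(t)}\,\abs{p(t')-p(t)}=o\big(\abs{t'-t}+\abs{\sigma(t')-\sigma(t)}\big).
\]
Since $\abs{p(t')-p(t)}\ge\abs{t'-t}$, we conclude that $\abs{\sigma(t')-\sigma(t)}/\abs{t'-t}\to\infty$ whenever $t'\to t$ in $E$. Consequently $E$ is a countable union of sets on each of which $\sigma$ has a Lipschitz inverse with zero derivative. Such sets are null.
\end{proof}

We normalize $p_0=0$ and shrink $\Lambda$ to a small interval $[\lambda_1,\lambda_2]$ with $\lambda_1<\lambda_0<\lambda_2$. Let $\Sigma=\gamma(\Lambda)$. We can arrange that there are open disks $W\subset W_2\subset W_1$ and $\Delta$, all centered at $0$, with the following properties.
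\begin{enumerate}[(a)]
\item\label{a} The mapping $f$ is injective in $W_1$. For $\lambda\in\Lambda$ we have $f^\lambda=w(\lambda)+\phi_\lambda^m$ in $W_1$, where $\phi_\lambda$ is a sense-preserving embedding that depends continuously on $\lambda$ and vanishes at $\gamma(\lambda)$.
\item\label{b} $\Sigma\subset W_2$, and $\phi_\lambda(W_2)\subset\Delta\subset\phi_\lambda(W_1)$ for $\lambda\in\Lambda$.
\item\label{c} If $\lambda\ge0$ and $\lambda\notin(\lambda_1,\lambda_2)$, then $f^\lambda$ is injective in $W$. In particular, the endpoints of $\gamma$ lie outside $W$.
\end{enumerate}
Indeed, for $\lambda$ near $\lambda_0$, Lemma~\ref{stable} exhibits $f^\lambda$ as an $m$-fold covering of a disk, branched only at $\gamma(\lambda)$. So $f^\lambda-w(\lambda)$ has an injective $m$-th root, which can be chosen continuous in $\lambda$. Property (\ref{b}) holds at $\lambda_0$ for suitable $\Delta$ and $W_2$, and it persists nearby. The injectivity claims in (\ref{a}) and (\ref{c}) follow from Lemma~\ref{generic} and (\ref{A}).

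Let $\omega=e^{2\pi i/m}$. For $z\in W_2$ and $\lambda\in\Lambda$ we define
\[
\tau_{\lambda,k}(z)=\phi_\lambda^{-1}\big(\omega^k\phi_\lambda(z)\big),\qquad 1\le k\le m-1 .
\]
For $z\ne\gamma(\lambda)$ these are the other points of $W_1$ at which $f^\lambda$ takes the value $f^\lambda(z)$.

\section{Rotation of chords}\label{rotation}

If $\Psi$ is a continuous function with no zeros on the boundary of a rectangle $R$, we write $\deg(\Psi,R)$ for its winding number along $\partial R$. The curve $\gamma$ may touch itself, but the next lemma shows that it does not cross itself.

\begin{lemma}\label{nocross}
Let $R\subset\Lambda\times\Lambda$ be a product of two disjoint closed intervals. If $\Psi(\kappa,\sigma)=\gamma(\kappa)-\gamma(\sigma)$ has no zeros on $\partial R$, then $\deg(\Psi,R)=0$.
\end{lemma}

\begin{proof}
Write $\tau_\lambda=\tau_{\lambda,1}$. Suppose that $\tau_\kappa(z)=\tau_\sigma(z)=\zeta$ with $\kappa\ne\sigma$. Then both $f^\kappa$ and $f^\sigma$ take equal values at $z$ and $\zeta$. Subtracting, we get $\zeta=z$, and so $z=\gamma(\kappa)=\gamma(\sigma)$.

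On $\partial R$ the functions
\[
\gamma(\kappa)-\phi_\sigma^{-1}\big(s\,\omega\,\phi_\sigma(\gamma(\kappa))\big),\qquad0\le s\le1,
\]
have no zeros, because $s\omega\ne1$. They join $\Psi$ to $\tau_\kappa(z)-\tau_\sigma(z)$ evaluated at $z=\gamma(\kappa)$. Now move $z$ along a segment to a fixed point $z_0\in W_2\setminus\Sigma$. By the first paragraph no zeros appear on $\partial R$, and the final function $\tau_\kappa(z_0)-\tau_\sigma(z_0)$ has no zeros in all of $R$.
\end{proof}

Fix a horizontal line $L=\{\im z=t\}$, ordered from left to right. An \emph{excursion} is a component $e=(\alpha,\beta)$ of $\{\lambda\in\Lambda\colon\im\gamma(\lambda)<t\}$ such that $\gamma(\alpha),\gamma(\beta)\in L$. Its \emph{chord} $I_e$ is the open interval of $L$ between these two points. We disregard excursions whose chord is empty. Set $\sgn e=1$ if $\gamma(\alpha)<\gamma(\beta)$, and $\sgn e=-1$ otherwise. By uniform continuity of $\gamma$, a point of $L\setminus\Sigma$ lies in the chords of only finitely many excursions.

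\begin{lemma}\label{nested}
Let $e_0$ be an excursion with $\gamma(\overline{e_0})\subset W$. Let $e$ be another component of $\{\im\gamma<t\}$, and suppose that $\gamma$ maps an endpoint of $e$ into $I_{e_0}$. Then $\gamma(\overline e)$ lies in the convex hull of $\gamma(\overline{e_0})$, and $\gamma$ maps both endpoints of $e$ into $\overline{I_{e_0}}$.
\end{lemma}

\begin{proof}
Close up $\gamma(\overline{e_0})$ by its chord. For $\sigma\in e$ near the given endpoint, $\gamma(\sigma)$ lies just below the chord, so the loop winds $\pm1$ times around it. Suppose that $\gamma(\sigma')$ lies outside the convex hull for some $\sigma'\in e$. The loop does not wind around this point, and $\gamma(e)$ misses $L$. Hence the degree in Lemma~\ref{nocross} for the rectangle $\overline{e_0}\times[\sigma,\sigma']$ is $\pm1$, a contradiction. The last assertion follows because the hull lies in $W$, which contains neither endpoint of $\gamma$, and the hull meets $L$ in $\overline{I_{e_0}}$.
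\end{proof}

In particular, the chords of excursions lying in $W$ are pairwise nested or disjoint.

The difference quotient of a sense-preserving embedding of a disk has a continuous argument on the set of pairs of distinct points. Indeed, it has winding number zero when one point circles the other. The same is true of a continuous family of embeddings such as $\phi_\lambda$. Let
\[
q(z,\zeta)=\frac{f(\zeta)-f(z)}{\zeta-z},\qquad z,\zeta\in W_1,\quad z\ne\zeta,
\]
and fix a continuous argument $\Theta$ of $q$. Observe that $q(z,\zeta)=-\lambda$ if and only if $f^\lambda(z)=f^\lambda(\zeta)$. A point $p\in W\setminus\Sigma$ is not a branch point of any $f^\lambda$. By (\ref{A}), $q$ omits $\R_-$ for pairs near $p$. So there is an integer $N(p)$ such that
\[
\abs{\Theta(z,\zeta)-2\pi N(p)}<\pi\qquad\text{for all distinct }z,\zeta\text{ near }p .
\]
The function $N$ is locally constant in $W\setminus\Sigma$.

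Write $f=u+iv$. An interval $[x,x']\subset L\cap W$ is an \emph{upper arch} if $v>v(x)=v(x')$ in its interior, and a \emph{lower arch} if $v<v(x)=v(x')$ there. An arch is \emph{reversed} if $u(x')<u(x)$.

\begin{lemma}\label{N}
The function $N$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item\label{i} $\abs{N(p)-N(p')}\le m-1$ for all $p,p'\in W\setminus\Sigma$.
\item\label{ii} Let $[x,x']$ be an arch with $x,x'\notin\Sigma$. Then $N(x')-N(x)$ equals $1$ for a reversed upper arch, $-1$ for a reversed lower arch, and $0$ otherwise.
\item\label{iii} If the segment $[z,\zeta]$ lies in $W\setminus\Sigma$, then $q(z,\zeta)\notin\R_-$.
\item\label{iv} Let $I$ be the chord of an excursion $e_0$ with $\gamma(\overline{e_0})\subset W$, and put
\[
n(x)=\sum_{e\colon I_e\subsetneq I}(\sgn e)\,\chi_{I_e}(x).
\]
Then $N-(m-1)n$ is constant on $I\setminus\Sigma$.
\end{enumerate}
\end{lemma}

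\begin{proof}
(\ref{i}) By (\ref{c}), every pair in $W$ with $q<0$ belongs to one of the $m-1$ sets
\[
\{(z,\tau_{\lambda,k}(z))\colon\lambda\in\Lambda,\ z\in W_2\setminus\{\gamma(\lambda)\}\}.
\]
Each of these is connected and has $q<0$ throughout, so $\Theta$ is constant on it. Thus $\Theta$ attains at most $m-1$ odd multiples of $\pi$ on the connected set of pairs in $W$. On the other hand, it attains all those between $2\pi N(p)$ and $2\pi N(p')$.

(\ref{ii}) Consider an upper arch. For $x<s<x'$ we have $\im q(x,s)>0>\im q(s,x')$. Therefore
\[
\Theta(x,s)\in2\pi N(x)+(0,\pi),\qquad\Theta(s,x')\in2\pi N(x')+(-\pi,0).
\]
If $q(x,x')>0$, then $\Theta(x,x')=2\pi N(x)=2\pi N(x')$. If $q(x,x')<0$, then $\Theta(x,x')=2\pi N(x)+\pi=2\pi N(x')-\pi$. Lower arches are treated in the same way.

(\ref{iii}) We may assume that the segment is horizontal. Pairs of very close points on it have $q\notin\R_-$. So if some pair on it has $q\in\R_-$, there is a shortest such pair. By minimality this pair bounds a reversed arch. This contradicts (\ref{ii}), since $N$ is constant on the segment.

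(\ref{iv}) Take $x<x'$ in $I\setminus\Sigma$ and a small $\epsilon>0$. For $M$ large, consider
\[
\Psi(s,\lambda)=q(s,s+\epsilon)+\lambda\qquad\text{on }[x,x']\times[0,M].
\]
On the side $\lambda=0$ the argument of $\Psi$ is $\Theta$, and on the other three sides $\Psi$ omits $\R_-$. So the degree of $\Psi$ is $N(x')-N(x)$. By (\ref{c}), it does not change when we pass to $R=[x,x']\times\Lambda$. On $\partial R$ we have $s\ne\gamma(\lambda)$, and (\ref{a}) gives
\[
\Psi(s,\lambda)=\frac{\phi_\lambda(s+\epsilon)-\phi_\lambda(s)}{\epsilon}\,\big(m\,\phi_\lambda(s)^{m-1}+o(1)\big)
\]
uniformly as $\epsilon\to0$. The first factor is a difference quotient of $\phi_\lambda$, and so is $\phi_\lambda(s)/(s-\gamma(\lambda))$. Neither of them winds along $\partial R$. Hence
\[
N(x')-N(x)=(m-1)\deg\big(s-\gamma(\lambda),R\big).
\]
The last degree counts the crossings of $[x,x']$ by $\gamma$, downward crossings being positive. To evaluate it, move the segment slightly downward, so that its endpoints do not meet $\Sigma$ on the way. Only finitely many components of $\{\im\gamma<t\}$ reach the new segment. Each component contributes $1$ if it starts in $(x,x')$, and $-1$ if it ends there, the two being added if it does both. By Lemma~\ref{nested}, every component with a nonzero contribution is an excursion with $I_e\subsetneq I$. The total is $n(x')-n(x)$.
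\end{proof}

\section{An estimate on line segments}\label{segments}

Put $g=f^{\lambda_0}-w(\lambda_0)$. From now on $C$ denotes constants that depend only on $m$ and $\lambda_0$.

\begin{lemma}\label{pointwise}
At every point where \eqref{main} holds and $u_x\le0$, we have
\[
\abs{u_x}\le C\sqrt{\rho\,\abs{v_x}}+C\,J_g .
\]
\end{lemma}

\begin{proof}
Let $\kappa=-u_x$. The first column of $Df+\kappa\id$ has length $\abs{v_x}$, so \eqref{lower} yields $\kappa\le\norm{Df}\le Q\abs{v_x}$. This suffices when $\kappa\le2\lambda_0$.

Let $\kappa>2\lambda_0$. The monic quadratic $P(\lambda)=\det(Df+\lambda\id)$ is nonnegative at $(\kappa+\lambda_0)/2$, and $P(\kappa)=-u_yv_x$. Therefore
\[
\frac{\kappa^2}{8}\le\frac{(\kappa-\lambda_0)^2}{2}\le P(\lambda_0)+P(\kappa)\le J_g+\norm{Df}\,\abs{v_x}.
\]
So either $\kappa^2\le16\rho\abs{v_x}$, or $\kappa\le16J_g/\kappa\le8J_g/\lambda_0$.
\end{proof}

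Call a horizontal line $L$ \emph{admissible} if $L\cap\Sigma$ has zero length, $f$ is absolutely continuous on $L\cap W$ with derivative $f_x$, and \eqref{main} holds a.e.\ on $L\cap W$. Almost every horizontal line is admissible. For an interval $I\subset L$, let $\abs{\Delta_Iv}$ be the absolute difference of the values of $v$ at its endpoints.

\begin{lemma}\label{line}
Let $I=(a,b)$ be an interval on an admissible line, with $\overline I\subset W$, and let $\Phi>0$. Assume one of the following:
\begin{enumerate}[\upshape(1)]
\item\label{one} $\overline I\cap\Sigma=\varnothing$ and $\abs{\Delta_Iv}\le\Phi$;
\item\label{two} $I$ is the chord of an excursion $e_0$ with $\gamma(\overline{e_0})\subset W$, and
\[
\abs{\Delta_Iv}+\sum_{e\colon I_e\subsetneq I}\abs{\Delta_{I_e}v}\le\Phi .
\]
\end{enumerate}
Then
\begin{equation}\label{lineest}
u(a)-u(b)\le C\Big(\Phi\int_I\rho\Big)^{1/2}+C\int_{I\cap\{\abs{v-v(a)}\le5\Phi\}}J_g .
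\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u(a)>u(b)$. In case (\ref{one}) there are no excursions with $I_e\subsetneq I$, and we put $n=0$. In both cases $N-(m-1)n$ is constant on $I\setminus\Sigma$.

We first count reversed arches. Call a level $c$ \emph{regular} if $S=\{x\in\overline I\colon v(x)=c\}$ is a finite subset of $I\setminus\Sigma$ on which $v_x$ exists and is nonzero. Almost every level is regular. An excursion with $I_e\subsetneq I$ is \emph{active} if $c$ lies between the values of $v$ at the ends of $I_e$. Let $\nu(c)$ be the number of active excursions. Then $\int\nu\le\Phi$.

Fix a regular level with $S=\{x_1<\dots<x_\ell\}$, $\ell\ge1$, and let $\epsilon_j=\sgn v_x(x_j)$. These signs alternate. Their sum over $S\cap I_e$ is $\pm1$ if $e$ is active, and $0$ otherwise. Hence
\[
\Big|\sum_j\epsilon_j\,n(x_j)\Big|\le\nu(c).
\]
Suppose that $\sum\epsilon_j\ne0$. The chords of inactive excursions are nested or disjoint, and the signs in each of them add up to zero. So these chords do not cover $S$, and there is $x_*\in S$ with $\abs{n(x_*)}\le\nu(c)$. If $\sum\epsilon_j=0$, choose $x_*\in S$ arbitrarily. In either case the numbers $N_j=N(x_j)-N(x_*)$ satisfy
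\begin{equation}\label{signed}
\Big|\sum_j\epsilon_jN_j\Big|\le2(m-1)\,\nu(c),\qquad\abs{N_j}\le m-1,
\end{equation}
the second inequality being Lemma~\ref{N}(\ref{i}).

By Lemma~\ref{N}(\ref{ii}), the number of reversed upper arches at the level $c$ is
\[
\sum_{j<\ell,\ \epsilon_j=1}(N_{j+1}-N_j).
\]
This differs from $-\sum\epsilon_jN_j$ at most by the terms $N_1$ and $N_\ell$, and there is no difference when $c>\max\{v(a),v(b)\}$. Lower arches are counted likewise. We obtain two conclusions:
\begin{itemize}
\item there are at most $C(1+\nu(c))$ reversed arches at the level $c$;
\item if $\nu(c)=0$, then there are no reversed upper arches at the level $c$ when $c>\max\{v(a),v(b)\}$, and no reversed lower arches when $c<\min\{v(a),v(b)\}$.
\end{itemize}

The set $\{\nu\ne0\}$ has measure at most $\Phi$. So there are regular levels
\[
c_1<\min\{v(a),v(b)\},\qquad c_2>\max\{v(a),v(b)\}
\]
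with $\nu(c_1)=\nu(c_2)=0$ and $c_2-c_1\le5\Phi$. The set $T=\{x\in\overline I\colon c_1\le v(x)\le c_2\}$ is a finite union of closed intervals and contains $a$ and $b$. Its gaps are arches that are not reversed, so $u$ increases across each of them.

For $u(b)<y<u(a)$, let $x(y)$ be the first point of $T$ at which $u\le y$. It is not the left endpoint of a component of $T$. Hence $u(x(y))=y$, and $u_x(x(y))\le0$ if this derivative exists. The points $x(y)$ form a Borel set $A$ on which $u$ is strictly decreasing, and
\[
u(a)-u(b)\le\int_A\abs{u_x}.
\]
Between any two points of $A$ at the same regular level there is a reversed arch at that level. Consequently
\[
\int_A\abs{v_x}=\int_{c_1}^{c_2}\#\big(A\cap v^{-1}(c)\big)\,\dtext c\le C\int_{c_1}^{c_2}(1+\nu(c))\,\dtext c\le C\,\Phi .
\]
Now integrate Lemma~\ref{pointwise} over $A$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{PT1}

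Let $r>0$ be small, $B=\overline{B(0,r)}\subset W$, and $\mu=\mu(r)$. Let $\Lambda_r$ be the component of $\{\lambda\in\Lambda\colon\gamma(\lambda)\in B\}$ that contains $\lambda_0$. It is a neighborhood of $\lambda_0$ of length at most $\mu$, and the arc $\Gamma_r=\gamma(\Lambda_r)$ joins $0$ to $\partial B$. By \eqref{along},
\begin{equation}\label{gsmall}
g(\gamma(\alpha))=\int_{\lambda_0}^\alpha\big(\gamma(\lambda)-\gamma(\alpha)\big)\,\dtext\lambda,\qquad\alpha\in\Lambda_r .
\end{equation}
Since $g$ is at most $m$-to-one in $W$, the area formula gives
\begin{equation}\label{area}
\iint_YJ_g\le m\,\abs{g(Y)}\qquad\text{for Borel sets }Y\subset W .
\end{equation}
Note also that $v-\im g$ is constant on each horizontal line. We shall reach a contradiction in each of two cases.

\medskip
\noindent\textbf{Case 1: no arc $\Gamma_r$ is contained in a line.}
We begin by finding many parallel chords. Let $P,P'\in\Gamma_r$ realize the diameter $d\ge r$ of $\Gamma_r$. Let $P''\in\Gamma_r$ be farthest from the line $PP'$, at distance $h>0$. We label the points so that $P''$ is no farther from $P$ than from $P'$. Let $M$ be the midpoint of $P'P''$.

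The arc lies in a $d\times2h$ rectangle with a side along the direction $PP'$. Relative to this side, the directions $PP'$, $P'P''$ and $PM$ have slopes at most $2h/d$ in absolute value. So for each of these three directions, $\Gamma_r$ lies in a parallel strip of width $4h$.

Let $z\notin\Sigma$ be an interior point of the triangle $PP'M$. The rays from $z$ that meet $\Gamma_r$ form a connected family, which includes the rays through $P$, $P'$ and $P''$. Hence all the remaining rays cross one and the same side of the triangle $PP'P''$. The lines through $z$ parallel to $PP'$, $P'P''$ and $PM$ miss the sides $PP'$, $P'P''$ and $PP''$, respectively. Therefore one of these lines meets $\Gamma_r$ on both sides of $z$.

The triangle $PP'M$ has area $dh/4$. After a rotation we thus have the following situation. The convex hull of $\Gamma_r$ lies in a horizontal strip of width $4h$, and the Borel set $E$ of points $z\notin\Sigma$ whose two horizontal rays both meet $\Gamma_r$ satisfies
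\begin{equation}\label{Ebig}
\abs E\ge rh/12 .
\end{equation}
Each point of $E$ lies in the chord of an excursion contained in $\Lambda_r$, or of an analogous excursion above the line. The second kind turns into the first under rotation by $\pi$.

Fix an admissible line $L=\{\im z=t\}$ in the strip. Among the chords of excursions contained in $\Lambda_r$, let $I_j=(a_j,b_j)$ be the distinct maximal ones. For each $j$ choose an excursion $e_j\subset\Lambda_r$ with chord $I_j$, and put
\[
\Phi_j=4h\Big(\abs{e_j}+\sum_{e\colon I_e\subsetneq I_j}\abs e\Big).
\]
By Lemma~\ref{nested} the intervals $I_j$ are disjoint, and all the excursions occurring here lie in the convex hull of $\Gamma_r$. They are distinct, so $\sum\Phi_j\le4h\mu$. The imaginary part of \eqref{along} gives $\abs{\Delta_{I_e}v}\le4h\abs e$ for each of them. Hence Lemma~\ref{line} applies to $I_j$ with $\Phi=\Phi_j$. The real part of \eqref{along} gives
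\[
u(a_j)-u(b_j)\ge\lambda_1\abs{I_j}-2r\abs{e_j}.
\]
By \eqref{gsmall}, $\abs{\im g(a_j)}\le4h\mu$. So the last integral in \eqref{lineest} is taken over a subset of
\[
Y=\{z\in B\colon\abs{\im g(z)}\le24h\mu\}.
\]
We sum over $j$, do the same for the excursions above $L$, and obtain
\[
\lambda_1\abs{E\cap L}\le4r\mu+C\Big(h\mu\int_{L\cap B}\rho\Big)^{1/2}+C\int_{L\cap Y}J_g .
\]
By \eqref{area}, $\iint_YJ_g\le Ch\mu\max_B\abs g$. Integrate over $t$, use \eqref{Ebig}, and divide by $h$:
\[
\lambda_1r\le Cr\mu+C\Big(\mu\iint_B\rho\Big)^{1/2}+C\mu\max_B\abs g .
\]
By \eqref{density}, and because $g(0)=0$, the right side is $o(r)$ as $r\to0$. This is a contradiction.

\medskip
\noindent\textbf{Case 2: some arc $\Gamma_r$ is contained in a line.}
We may take this line to be $\R$. Since $\gamma(\lambda)\ne0$ for $\lambda\ne\lambda_0$, the part of $\Sigma$ near $0$ lies in $\R$. Let $r$ be so small that $B(0,2r)\subset W$, $\Sigma\cap B(0,2r)\subset\R$, and
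\[
18\mu\le\min\{1,\lambda_0/2\}.
\]
After rotating by $\pi$ if necessary, we have $[0,r]\subset\Gamma_r$. By \eqref{gsmall}, $g$ is real on $[0,r]$, and $\abs g\le2r\mu$ there. For small $\eta>0$ the rectangle $R=[0,r]\times(0,\eta]$ lies in $W\setminus\Sigma$, and $\abs g\le3r\mu$ on $\overline R$.

Consider the pairs $z,\zeta\in R$ with $\re(\zeta-z)\ge r/3$. For them
\begin{equation}\label{qnear}
\abs{q(z,\zeta)+\lambda_0}\le18\mu\le\lambda_0/2 .
\end{equation}
By Lemma~\ref{N}(\ref{iii}), $\im q(z,\zeta)\ne0$. These pairs form a convex set, so $\im q$ has a fixed sign on them, say positive; the other case is symmetric. Let $z=x+it\in R$ with $r/3\le x\le2r/3$. By continuity $\im q(0,z)\ge0$ and $\im q(z,r)\ge0$, that is,
\[
x\im g(z)\ge t\re\big(g(z)-g(0)\big),\qquad(r-x)\im g(z)\le t\re\big(g(r)-g(z)\big).
\]
It follows that $\abs{\im g(z)}\le18\mu t\le t$.

For a.e.\ $t\in(0,\eta)$ we may therefore apply Lemma~\ref{line}(\ref{one}) to $I=(r/3,2r/3)+it$ with $\Phi=2t$. By \eqref{qnear}, the left side of \eqref{lineest} is at least $\lambda_0r/6$. The last integral is taken over a subset of $Y=\{z\in R\colon\abs{\im g(z)}\le11\eta\}$, and $\iint_YJ_g\le Cr\mu\eta$ by \eqref{area}. Averaging over $t\in(0,\eta)$, we find that
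\[
\frac{\lambda_0r}{6}\le C\Big(\iint_R\rho\Big)^{1/2}+Cr\mu .
\]
Letting $\eta\to0$ gives $\lambda_0\le C\mu(r)$, which is false for small $r$.

\medskip
Thus $\B$ is empty, and every $f^\lambda$, $\lambda\ge0$, is a local homeomorphism. \qed

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}

In Corollary~\ref{C2} we may replace $f$ by $A^{-1}f$, and so assume that $A=\id$. Where the supremum is finite, $\det(Df+\lambda\id)$ does not vanish for $\lambda>0$, and is therefore positive. The least singular value of $Df+\lambda\id$ is then $\abs{f_z+\lambda}-\abs{f_{\bar z}}$. Its infimum over $\lambda>0$ is $\dist(f_z,\R_-)-\abs{f_{\bar z}}$. So \eqref{main} holds with $Q$ equal to one plus the supremum.

Under the hypotheses of Corollary~\ref{C1}, completing the square as in \cite{KO} gives
\[
\abs{(Df+\lambda\id)\xi}\ge\sqrt{1-\delta^2}\,\abs{Df\,\xi}\ge\frac{\sqrt{1+\delta}}{K}\,\norm{Df}
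\]
for all unit vectors $\xi$ and all $\lambda>0$. Hence Corollary~\ref{C2} applies with $A=\id$. The sharpness of the exponent is shown by Example~\ref{square}. \qed

\section{Examples}

\begin{example}\label{square}
The function $f(z)=z^2$ satisfies \eqref{main} with $Q$ locally in weak $L^1$. It satisfies $Df\in\mathcal M(\delta)$ with $(1+\delta)^{-s}\in L^1_{\loc}$ for every $s<1/2$. It is not injective near $0$.
\end{example}

\begin{proof}
Take $Q=\abs z/\dist(z,\R_-)$ and $\delta=\min\{0,\cos\arg z\}$. Both $Q$ and $(1+\delta)^{-1/2}$ are comparable to $(\pi-\abs{\arg z})^{-1}$.
\end{proof}

The next example is due to Ball \cite{Ba}, and a version of it appears in \cite{KO}.

\begin{example}\label{ball}
The mapping $f(x+iy)=x+i\abs xy$ has $\re f_z>0$ and satisfies \eqref{main} with $Q$ locally in weak $L^1$. It collapses the imaginary axis to a point.
\end{example}

\begin{proof}
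Here $2\re f_z=1+\abs x$ and $J_f=\abs x$, so we can take $Q=\norm{Df}^2/\abs x$.
\end{proof}

\begin{example}\label{spiral}
There is a quasiconformal mapping $f$ of a disk centered at $0$ that satisfies \eqref{main} with $Q=C\log^2(1/\abs z)$ and has the following property. For no matrix $A$ with $\det A>0$ and no constant $\delta>-1$ is $A^{-1}Df\in\mathcal M(\delta)$ a.e.\ near $0$.
\end{example}

\begin{proof}
For $r=\abs z<1/e$ put
\[
\psi(r)=\log(1/r)\,\sin\log\log(1/r),\qquad\varphi=2\arctan\psi,\qquad f(z)=z\,e^{i\varphi(r)}.
\]
Then $\abs{r\psi'}\le\sqrt2$, the mapping $f$ is bi-Lipschitz, $J_f=1$, and $f_z=e^{i\varphi}(1+ir\varphi'/2)$. A computation gives
\[
1+\re f_z=\frac{2}{1+\psi^2}\Big(1-\frac{r\psi\psi'}{1+\psi^2}\Big)\ge\frac{2-\sqrt2}{1+\psi^2}.
\]
Since $J_{f^\lambda}=(1-\lambda)^2+2\lambda(1+\re f_z)$, inequality \eqref{main} holds with $Q=C(1+\psi^2)$.

Now let $Az=az+b\bar z$, normalized by $\det A=1$, so that $\abs a\ge1$. The mean of $f_{\bar z}$ over each circle $\abs z=r$ is zero. Hence the mean of $\det(A^{-1}Df+\id)$ over this circle is $2+2\re(\bar af_z)$. As $r\to0$, the argument of $f_z$ keeps sweeping intervals that exhaust $(-\pi,\pi)$, while $\abs{f_z}\ge1$. So the lower limit of these means is at most $0$. But $\det(X+\id)\ge1-\delta^2$ for every $X\in\mathcal M(\delta)$ when $-1<\delta\le0$.
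\end{proof}

\end{document}
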